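# A short proof of the structure theorem for the magnetic Moyal algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măntoiu and Purice proved that magnetic Weyl quantization is a ∗-isomorphism from the magnetic Moyal algebra onto $\mathcal L(\mathcal S)\cap\mathcal L(\mathcal S')$, and that this algebra contains all smooth symbols of uniform polynomial growth. We give a short, self-contained proof under the same hypotheses. It uses no kernel theorem, nuclearity, oscillatory integrals or frames. The same argument covers a larger symbol class, which includes the Hörmander classes with $\delta<1$.

## 1. The theorem

Let $X=\mathbb R^N$, $\Xi=X\times X^*$, $\mathcal S=\mathcal S(X)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Position variables carry Lebesgue measure, and momentum variables carry Lebesgue measure divided by $(2\pi)^N$. The pairing $(\cdot,\cdot)$ of distributions with test functions is bilinear. The topology of $\mathcal S$ is given by the norms
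$$\|u\|_r=\max_{|\alpha|\le r}\ \sup_x\ \langle x\rangle^r|\partial^\alpha u(x)|.$$

A smooth function is in $C^\infty_{\rm pol}$ if each of its derivatives is polynomially bounded. It is in $C^\infty_{\rm pol,u}$ if the degree of these bounds can be chosen independently of the derivative.

Let $B$ be a real closed 2-form on $X$ with $C^\infty_{\rm pol}$ coefficients. Let $A$ be any real $C^\infty_{\rm pol}$ 1-form with $dA=B$, for example $A_k(x)=\sum_j\int_0^1 s\,x_jB_{jk}(sx)\,ds$. Put
$$\Lambda(x,y)=e^{-i\int_{[x,y]}A},\qquad Kf(x,y)=\Lambda(x,y)\int e^{i(x-y)\cdot p}f\big(\tfrac{x+y}2,p\big)\,dp. \tag{1}$$
For $F\in\mathcal S'(\Xi)$, the magnetic Weyl operator $\operatorname{Op}(F)=\operatorname{Op}^A(F):\mathcal S\to\mathcal S'$ is the operator with distribution kernel $KF$.

The magnetic Moyal product of $f,g\in\mathcal S(\Xi)$ is
$$(f\circ g)(\xi)=4^N\iint e^{-2i\sigma(\xi-\eta,\xi-\zeta)}\,e^{-i\int_\triangle B}\,f(\eta)g(\zeta)\,d\eta\,d\zeta. \tag{2}$$
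Here $\xi=(q,p)$, $\eta=(x,k)$, $\zeta=(y,l)$ and $\sigma(\eta,\zeta)=y\cdot k-x\cdot l$. The oriented triangle $\triangle$ has vertices $q+x-y$, $x+y-q$, $q+y-x$.

For $F\in\mathcal S'(\Xi)$ and $g,h\in\mathcal S(\Xi)$, set
$$(F\circ g,h)=(F,g\circ h),\qquad (g\circ F,h)=(F,h\circ g). \tag{3}$$
Define
$$\mathcal M_L=\{F: F\circ\mathcal S(\Xi)\subset\mathcal S(\Xi)\},\qquad \mathcal M_R=\{F:\mathcal S(\Xi)\circ F\subset\mathcal S(\Xi)\}.$$
The *magnetic Moyal algebra* is $\mathcal M=\mathcal M_L\cap\mathcal M_R$, with the product $(F\circ G,h)=(F,G\circ h)$.

Write $\mathcal L(E)$ for the continuous linear operators on $E$, and give $\mathcal S'$ its strong topology. We regard $\mathcal L(\mathcal S)$ and $\mathcal L(\mathcal S')$ as spaces of operators $\mathcal S\to\mathcal S'$.

**Theorem 1** (Măntoiu–Purice [MP]).

(a) *With complex conjugation as involution, $\mathcal M$ is a unital ∗-algebra. It contains $\mathcal S(\Xi)$ as a self-adjoint two-sided ideal.*

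(b) *$\operatorname{Op}^A$ maps $\mathcal M_L$ bijectively onto $\mathcal L(\mathcal S)$ and $\mathcal M_R$ bijectively onto $\mathcal L(\mathcal S')$. It is a ∗-isomorphism from $\mathcal M$ onto $\mathcal L(\mathcal S)\cap\mathcal L(\mathcal S')$.*

(c) *$C^\infty_{\rm pol,u}(\Xi)\subset\mathcal M$.*

(d) *Any other such potential has the form $A'=A+d\rho$ with $\rho\in C^\infty_{\rm pol}$ real, and $\operatorname{Op}^{A'}(F)=e^{i\rho}\operatorname{Op}^A(F)e^{-i\rho}$ for all $F\in\mathcal S'(\Xi)$.*

In the arXiv numbering of [MP], parts (a) and (b) are Propositions 4.20 and 4.21 and the remark after them. The authors single out these two propositions as their most important results. Part (c) is Proposition 4.23, which has the most technical proof, and (d) is Proposition 3.6.

## 2. Earlier proofs and what is new

**Zero field.** The multiplier spaces go back to Antonets; see [GV].

- Várilly and Gracia-Bondía [VG, Theorem 1] obtained $\mathcal M_L\cong\mathcal L(\mathcal S)$ from the Schwartz kernel theorem.
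- Part (c) is [GV, Corollary 1]. Its proof uses duality for an auxiliary function space, Fourier invariance of $\mathcal M$, and a reflexivity theorem of Grothendieck.
- A sequence-space analogue of (b), for multipliers of the operator algebra $\mathcal L(s',s)$, is proved in [CP].

**Variable fields.**

- The proof of (b) in [MP] rests on two kernel theorems, $\mathcal S(X\times X)\cong\mathcal L(\mathcal S',\mathcal S)$ and $\mathcal S'(X\times X)\cong\mathcal L(\mathcal S,\mathcal S')$. Its proof of (c) is a seven-step estimate of the $4N$-dimensional integral (2).
- Iftimie, Măntoiu and Purice [IMP, Lemma 2.1] proved $S^m_{\rho,\delta}\subset\mathcal M$ for $\rho\ge0$ and $\delta<1$. They regularize (2) and integrate by parts in all four variables.
- The Gabor frame method [CHP, CT] also gives composition and boundedness theorems. It first needs frame expansions and off-diagonal matrix estimates. Those papers also assume that $B$ and all its derivatives are bounded, which is stronger than the hypothesis of Theorem 1.

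**The present proof** replaces the two substantial ingredients of [MP].

1. *The kernel theorems are replaced by one inequality* (Lemma 2). An operator $T\in\mathcal L(\mathcal S)$ can be applied to the first variable of a Schwartz kernel. Integrating the result over the diagonal gives the symbol of $T$ explicitly.
2. *The seven-step estimate is replaced by one absolutely convergent integral*, formula (13). We divide the symbol by a polynomial and expand the quotient in plane waves. The polynomial becomes a differential operator in the wave vector, acting on an explicit function.

Besides calculus and basic Fourier analysis, we use only the closed graph theorem and the reflexivity of $\mathcal S$. Both are also needed in [MP]. No result of the cited papers is assumed.

Several ideas are borrowed. Testing on rank-one kernels, and viewing left multiplication as $T\otimes1$, appear in [VG]. Recovering a symbol from a trace is the usual dequantization rule. Expansion in plane waves is Weyl's definition of quantization, and [MP, §4.4] suggests using it for Fourier transforms of measures (see Remark 5). I have not found the resulting proof, or the extension in Theorem 3, in the literature.

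## 3. Kernels and Wigner functions

This section checks the standard identities that we need.

The function $\Lambda$ is in $C^\infty_{\rm pol}$ and satisfies $\Lambda(y,x)=\overline{\Lambda(x,y)}=\Lambda(x,y)^{-1}$ and $\Lambda(x,x)=1$. Formula (1) can be rewritten as
$$\int e^{ib\cdot p}f(q,p)\,dp=\Lambda\big(q-\tfrac b2,q+\tfrac b2\big)\,Kf\big(q+\tfrac b2,q-\tfrac b2\big). \tag{4}$$
By Fourier inversion, $K:\mathcal S(\Xi)\to\mathcal S(X\times X)$ is a topological isomorphism. It satisfies
$$K\bar f(x,y)=\overline{Kf(y,x)},\qquad \int f\,d\xi=\int Kf(x,x)\,dx,\qquad (f,g)=\iint Kf(x,y)Kg(y,x)\,dx\,dy. \tag{5}$$
The first identity is immediate from (1). The second follows from (4) with $b=0$. The third is Parseval's formula in $p$, since the two factors $\Lambda$ cancel.

We also have
$$K(f\circ g)(x_1,x_3)=\int Kf(x_1,x_2)\,Kg(x_2,x_3)\,dx_2. \tag{6}$$
Indeed, the right side is a Schwartz kernel. By (4), its preimage under $K$, evaluated at $(q,p)$, is
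$$\iint e^{-i(x_1-x_3)\cdot p}\,\Lambda(x_3,x_1)\,Kf(x_1,x_2)\,Kg(x_2,x_3)\,dx_2\,db,\qquad x_1=q+\tfrac b2,\quad x_3=q-\tfrac b2.$$
Change variables to $x=(x_1+x_2)/2$ and $y=(x_2+x_3)/2$. Then $dx_2\,db=4^Ndx\,dy$, and $x_1,x_2,x_3$ are the vertices of $\triangle$. Insert (1) for $Kf$ and $Kg$, with momentum variables $k$ and $l$. By Stokes' theorem, the three factors $\Lambda$ multiply to $e^{-i\int_\triangle B}$. The remaining phase is
$$-(x_1-x_2)\cdot(p-k)-(x_2-x_3)\cdot(p-l)=-2\sigma(\xi-\eta,\xi-\zeta).$$
This gives (2), and so proves (6).

By (6), $\circ$ is a continuous associative product on $\mathcal S(\Xi)$. By (5) and (6), $\overline{f\circ g}=\bar g\circ\bar f$, and $(f\circ g,h)$ is invariant under cyclic permutations of $f,g,h$. Hence (3) is well defined and extends the product (2).

For $u,v\in\mathcal S$, define the Wigner function $w_{u,v}=K^{-1}(u\otimes v)$. By (5) and (6),
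$$\begin{aligned}
w_{u,v}\circ w_{u',v'}&=(v,u')\,w_{u,v'}, &\qquad \int w_{u,v}\,d\xi&=(u,v),\\
(w_{u,v},w_{u',v'})&=(v,u')(u,v'), & \overline{w_{u,v}}&=w_{\bar v,\bar u}.
\end{aligned} \tag{7}$$
The last identity in (5) is also the rule by which $K$ extends to distributions. The definition of $\operatorname{Op}$ therefore reads
$$(\operatorname{Op}(F)u,v)=(F,w_{u,v}). \tag{8}$$

*The Wigner functions span a dense subspace of $\mathcal S(\Xi)$.* To see this, it suffices to approximate any $\kappa\in C_c^\infty(X\times X)$ by sums of tensors $u\otimes v$. Choose $\chi\in C_c^\infty(X)$ with $(\chi\otimes\chi)\kappa=\kappa$. Expand $\kappa$ in a Fourier series on a large cube containing the support of $\chi\otimes\chi$, and multiply by $\chi\otimes\chi$. Each term is a tensor, and the series converges in $\mathcal S(X\times X)$.

In particular, (8) shows that $\operatorname{Op}$ is injective.

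**Proof of (d).** The form $A'-A$ is closed, so we may take $\rho(x)=\int_{[0,x]}(A'-A)$. Replacing $A$ by $A'$ multiplies $\Lambda(x,y)$ by $e^{i\rho(x)-i\rho(y)}$. It therefore replaces $w_{u,v}$ by $w_{e^{-i\rho}u,\,e^{i\rho}v}$. Now apply (8). ∎

## 4. Proof of (a) and (b)

**Lemma 2.** *For each $T\in\mathcal L(\mathcal S)$ there is a continuous linear operator $L_T$ on $\mathcal S(\Xi)$ with $L_Tw_{u,v}=w_{Tu,v}$.*

*Proof.* For $\kappa\in\mathcal S(X\times X)$, put $(T_1\kappa)(\cdot,y)=T[\kappa(\cdot,y)]$. By Taylor's formula, $y\mapsto\kappa(\cdot,y)$ is a smooth map into $\mathcal S$. So $T_1\kappa$ is smooth, and $T_1$ commutes with $\partial_y$.

Given $r$, choose $s$ and $C$ with $\|Tu\|_r\le C\|u\|_s$. Then
$$\sup_y\ \langle y\rangle^r\|\partial_y^\beta (T_1\kappa)(\cdot,y)\|_r\le C\sup_y\ \langle y\rangle^r\|\partial_y^\beta\kappa(\cdot,y)\|_s .$$
Thus $T_1$ is continuous on $\mathcal S(X\times X)$. Take $L_T=K^{-1}T_1K$. ∎

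We will use the closed graph theorem in the following form: a linear map $T:\mathcal S\to\mathcal S$ is continuous if $u\mapsto(Tu,v)$ is continuous for each $v\in\mathcal S$.

**Step 1. Every $T\in\mathcal L(\mathcal S)$ has a symbol.** Define $F\in\mathcal S'(\Xi)$ by $(F,h)=\int L_Th\,d\xi$. By (7), $(F,w_{u,v})=(Tu,v)$. So $\operatorname{Op}(F)=T$. In particular, $\operatorname{Op}(1)=I$.

**Step 2. $F\in\mathcal M_L$ if and only if $\operatorname{Op}(F)\mathcal S\subset\mathcal S$.**

Let $F\in\mathcal M_L$, and fix $\phi\in\mathcal S$ with $(\phi,\phi)=1$. Since $w_{u,v}=w_{u,\phi}\circ w_{\phi,v}$, formulas (3) and (8) give
$$\operatorname{Op}(F)u=\operatorname{Op}(F\circ w_{u,\phi})\,\phi .$$
The operator on the right has its kernel in $\mathcal S(X\times X)$, so $\operatorname{Op}(F)u\in\mathcal S$.

Conversely, suppose that $T=\operatorname{Op}(F)$ preserves $\mathcal S$. Then $T\in\mathcal L(\mathcal S)$ by the closed graph theorem. The bilinear forms $(F,g\circ h)$ and $(L_Tg,h)$ are continuous in $g$ and $h$. For $g=w_{u,v}$ and $h=w_{u',v'}$, both equal $(v,u')(Tu,v')$ by (7). By density they agree everywhere, that is,
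$$F\circ g=L_Tg\in\mathcal S(\Xi)\qquad\text{for all } g\in\mathcal S(\Xi). \tag{9}$$

Steps 1 and 2, with injectivity, show that $\operatorname{Op}:\mathcal M_L\to\mathcal L(\mathcal S)$ is a bijection.

**Step 3. Products.** Let $F,G\in\mathcal M_L$. By (9), $h\mapsto(F,G\circ h)$ is continuous, so it defines a tempered distribution $F\circ G$. Again by (9),
$$(F\circ G,w_{u,v})=(F,w_{\operatorname{Op}(G)u,\,v}).$$
By (8), this says that $\operatorname{Op}(F\circ G)=\operatorname{Op}(F)\operatorname{Op}(G)$.

**Step 4. Adjoints.** For a continuous $T:\mathcal S\to\mathcal S'$, the adjoint is defined by $(T^*u,v)=\overline{(T\bar v,\bar u)}$. By (7) and (8), $\operatorname{Op}(\bar F)=\operatorname{Op}(F)^*$. By (3), $\overline{g\circ F}=\bar F\circ\bar g$, so conjugation exchanges $\mathcal M_L$ and $\mathcal M_R$.

Likewise, $T\in\mathcal L(\mathcal S')$ if and only if $T^*\in\mathcal L(\mathcal S)$. If $T^*\in\mathcal L(\mathcal S)$, the formula $(T\psi,v)=(\psi,\overline{T^*\bar v})$ extends $T$ continuously to all $\psi\in\mathcal S'$. Conversely, let $T\in\mathcal L(\mathcal S')$ and $v\in\mathcal S$. By reflexivity, $\psi\mapsto(T\psi,v)$ is the pairing with an element of $\mathcal S$, and this element must be $\overline{T^*\bar v}$. So $T^*$ preserves $\mathcal S$, and it is continuous by the closed graph theorem.

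Hence $\operatorname{Op}:\mathcal M_R\to\mathcal L(\mathcal S')$ is a bijection.

**Conclusion.** The map $\operatorname{Op}$ is a bijection from $\mathcal M$ onto the unital ∗-algebra
$$\mathcal L(\mathcal S)\cap\mathcal L(\mathcal S')=\{T:\ T,T^*\in\mathcal L(\mathcal S)\}.$$
It is injective on all of $\mathcal S'(\Xi)$ and respects products, involutions and units. Thus $\mathcal M$ is a unital ∗-algebra, and (b) holds.

By Section 3, $\mathcal S(\Xi)\subset\mathcal M$. When one factor lies in $\mathcal S(\Xi)$, the product of $\mathcal M$ agrees with (3). For the right factor this is the definition, and for the left factor it is the identity $(g,F\circ h)=(F,h\circ g)$. So $\mathcal S(\Xi)$ is a two-sided ideal by the definition of $\mathcal M$. It is closed under conjugation, which completes (a). ∎

## 5. Proof of (c)

The class $C^\infty_{\rm pol,u}(\Xi)$ is closed under conjugation. By Steps 2 and 4, it suffices to show that $\operatorname{Op}(F)u\in\mathcal S$ for every $F$ in this class and every $u\in\mathcal S$.

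**Plane waves.** For $z=(a,b)\in\mathbb R^{2N}$, let $e_z(q,p)=e^{i(a\cdot q+b\cdot p)}$. Apply (4) to $w_{u,v}$, multiply by $e^{ia\cdot q}$, and integrate over $q=x+b/2$. This gives
$$(e_z,w_{u,v})=\int U(x,z)v(x)\,dx,\qquad U(x,z)=e^{ia\cdot(x+b/2)}\,\Lambda(x,x+b)\,u(x+b). \tag{10}$$
Every derivative of $U$ is a finite sum of terms $\theta(x,z)\,(\partial^\alpha u)(x+b)$ with $\theta$ polynomially bounded. Since $\langle x\rangle\le\sqrt2\,\langle x+b\rangle\langle b\rangle$, for all $r$ and $\gamma$ there are $C$ and $s$ such that
$$\|\partial_z^\gamma U(\cdot,z)\|_r\le C\langle z\rangle^s. \tag{11}$$

**Superposition.** Suppose that all derivatives of $F$, including $F$ itself, are $O(\langle\xi\rangle^m)$. Let $P(\xi)=(1+|\xi|^2)^n$, where $n$ is a positive integer with $2n>m+2N$. All derivatives of $F/P$ are integrable. Fourier inversion therefore gives
$$F=P\int c(z)\,e_z\,dz, \tag{12}$$
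where $c$ is continuous and decreases faster than every power of $\langle z\rangle$.

With $D_z=-i\partial_z$, we have $Pe_z=P(D_z)e_z$. Pairing (12) with the Schwartz function $w_{u,v}$ gives
$$(F,w_{u,v})=\int c(z)\,P(D_z)(e_z,w_{u,v})\,dz.$$
By (8) and (10), this means that
$$\boxed{\ \operatorname{Op}(F)u\,(x)=\int c(z)\,P(D_z)U(x,z)\,dz.\ } \tag{13}$$
The bound (11) and the decay of $c$ justify Fubini's theorem and differentiation under the integral sign. They also give
$$\|\operatorname{Op}(F)u\|_r\le\int|c(z)|\;\|P(D_z)U(\cdot,z)\|_r\,dz<\infty \tag{14}$$
for every $r$. Hence $\operatorname{Op}(F)u\in\mathcal S$. This completes the proof of Theorem 1. ∎

## 6. A larger class from the same formula

This section is not needed for Theorem 1.

**Theorem 3.** *Let $m\ge0$ and $0\le\delta<1$. Suppose that $F\in C^\infty(\Xi)$ satisfies*
$$|\partial_q^\alpha\partial_p^\beta F(q,p)|\le C_{\alpha\beta}\,\langle q\rangle^{n_\alpha}\langle p\rangle^{m+\delta|\alpha|}\qquad\text{for all }\alpha,\beta,$$
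*where the exponents $n_\alpha\ge0$ are arbitrary. Then $F\in\mathcal M$.*

This class contains $C^\infty_{\rm pol,u}(\Xi)$ and all $C^\infty_{\rm pol}$ functions of $q$ alone. It also contains the classes $S^m_{\rho,\delta}$ with $\rho\ge0$ and $\delta<1$ treated in [IMP, Lemma 2.1].

*Proof.* The class is closed under conjugation, so it again suffices to show that $\operatorname{Op}(F)u\in\mathcal S$ for $u\in\mathcal S$. Fix $r$. Take $P=\langle q\rangle^{2n}\langle p\rangle^{2j}$, with positive integers $n,j$ to be chosen.

We have $P(D_z)U=(1-\Delta_b)^j\big[\langle x+b/2\rangle^{2n}U\big]$. Each derivative in $x$ or $b$ produces at most one power of $a$. So the argument for (11) gives, for some $s$,
$$\|P(D_z)U(\cdot,z)\|_r\le C\langle a\rangle^{2j+r}\langle b\rangle^{s}.$$

Put $J=2j+r+N+1$. Since $\delta<1$, we can choose $j$ with $2j>m+\delta J+N$. Then choose $n$ with $2n>N+\max_{|\alpha|\le J}n_\alpha$. Now $\partial_q^\alpha\partial_p^\beta(F/P)$ is integrable for $|\alpha|\le J$ and all $\beta$. Hence (12) holds with
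$$|c(a,b)|\le C_t\langle a\rangle^{-J}\langle b\rangle^{-t}\qquad\text{for every }t.$$

The integral in (14) is therefore finite for this $r$. So (13) holds, and $\operatorname{Op}(F)u$ is a $C^r$ function with finite norm $\|\cdot\|_r$. Since $r$ was arbitrary, $\operatorname{Op}(F)u\in\mathcal S$. ∎

**Remark 4.** Theorem 3 fails at $\delta=1$, for every $B$. Take $0\ne\chi\in C_c^\infty(X)$. The symbol $F=\chi(q)e^{2iq\cdot p}$ satisfies the estimates with $\delta=1$. By (8) and (4) with $b=2q$,
$$(\operatorname{Op}(F)u,v)=v(0)\int\chi(q)\,\Lambda(0,2q)\,u(2q)\,dq.$$
For suitable $u$, the distribution $\operatorname{Op}(F)u$ is thus a nonzero point mass. Hence $F\notin\mathcal M$.

**Remark 5.** It is stated in passing in [MP, §4.4], and repeated in [IMP, §1.4], that $\mathcal M$ contains the Fourier transform of every bounded measure on $\Xi$. This is false without a further condition on the measure. The function $F(q,p)=e^{-|q|}$ is the Fourier transform of the product of a Poisson kernel and a point mass. By (4) with $b=0$, $\operatorname{Op}(F)$ is multiplication by $e^{-|x|}$, which does not preserve $\mathcal S$.

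The statement does hold for measures $\mu$ with $\int\langle z\rangle^s\,d|\mu|<\infty$ for all $s$. This follows from the argument of Section 5 with $P=1$ and $d\mu$ in place of $c(z)\,dz$.
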